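\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ael}{A_{\rm el}}
\newcommand{\Apl}{A_{\rm pl}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title{The elastic contact area of a rough surface\\ beyond the yield threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an elastic--perfectly plastic solid is pressed against a rough surface, the contact splits into a plastic part, where the pressure equals the hardness $Y$, and an elastic part. We determine the size of the elastic part in the standard variational model, a two-sided obstacle problem, for Gaussian self-affine surfaces with Hurst exponent $H$ and root mean square slope of order $\sigma$. Persson's theory predicts that the elastic share of the contact decays like $\exp(-c\sigma^2/Y^2)$. We prove that it is in fact $(Y/\sigma)^{(4-3H)/(1-H)}$, up to logarithmic factors and uniformly in the load. In particular the Bowden--Tabor law holds as the magnification $\zeta$ tends to infinity, with an expected error $\zeta^{-(4-3H)+o(1)}$.
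\end{abstract}

\section{Introduction}\label{s_intro}

Let $\T_1=\R^2/2\pi\Z^2$, let $\Lambda=(-\Delta)^{1/2}$, and let $G$ be the inverse of $\Lambda$ on functions of mean zero, extended by $G1=0$. For a continuous function $h$ and numbers $0<\bar p<Y$, we consider the problem
\begin{equation}\label{model}
\min\left\{\frac12\int_{\T_1}p\,Gp-\int_{\T_1}hp\;:\;0\le p\le Y,\quad \frac1{|\T_1|}\int_{\T_1}p=\bar p\right\}.
\end{equation}
Its minimizer is the pressure between a half-space and a rigid surface of height $h$, under the nominal load $\bar p$. Pressures are measured in units of half the contact modulus. The lower constraint says that there is no adhesion, and the upper one that the material yields at its hardness $Y$. This model goes back at least to \cite{TB} and is widely used in computations; see \cite{FAM} for a comparison with bulk plasticity. The relative areas of elastic and plastic contact are
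\[
\Ael=\frac{|\{0<p<Y\}|}{|\T_1|},\qquad \Apl=\frac{|\{p=Y\}|}{|\T_1|}.
\]

We take the usual Gaussian model of a self-affine surface at magnification $\zeta$:
\begin{equation}\label{surface}
h(x)=\sum_{|k|\le\zeta}s_k\,(\xi_k\cos k\cdot x+\xi_k'\sin k\cdot x),\qquad \nu\le s_k|k|^{1+H}\le\nu^{-1}.
\end{equation}
Here $H,\nu\in(0,1)$ are fixed, the sum contains one of each pair $\pm k\in\Z^2\setminus\{0\}$, and the $\xi_k,\xi'_k$ are independent standard Gaussians. No isotropy is assumed. The root mean square slope of $h$ is comparable to
\[
\sigma=\zeta^{1-H}.
\]

How much of the contact stays elastic is a basic question in the theory of friction. Bowden and Tabor \cite{BT} explained the proportionality of friction to load by assuming that none of it does, so that the real contact area is $\bar p/Y$. Greenwood and Williamson \cite{GW}, treating the summits as independent spheres, found that the answer depends on a ratio of slope to hardness and hardly on the load. Gao and Bower \cite{GB} studied a deterministic Weierstrass profile by an approximate recursion over scales.

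For the surfaces \eqref{surface}, the reference theory is that of Persson \cite{P01,P06}. It lets the pressure at a point perform a Brownian motion as $\zeta$ increases, with absorption at $0$ and at $Y$. With $v=\E|\nabla h(0)|^2\asymp\sigma^2$, this gives
\begin{equation}\label{persson}
\Ael^{\rm Persson}=\frac4\pi\sum_{n\ \rm odd}\frac1n\,\sin\frac{n\pi\bar p}{Y}\,\exp\Big(-\frac{n^2\pi^2v}{2Y^2}\Big).
\end{equation}
The boundary conditions of the diffusion are justified, within that theory, in \cite{X22}. The theory is extended to scale-dependent hardness in \cite{XSH}, and its assumptions are tested numerically in \cite{DPM,VIN}. Simulations of \eqref{model} reported in \cite{AP} agree well with its predictions in the range that can be computed. We know of no theorem on the size of $\Ael$ for the minimizer of \eqref{model} itself.

We find this size in the plastic regime $Y\ll\sigma$. The linear dependence on small loads in \eqref{persson} turns out to be right, while the exponential factor has to be replaced by a power.

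\begin{theorem}\label{main}
There exist $K$ and $\zeta_0$, depending only on $H$ and $\nu$, with the following property. Assume that
\[
\zeta\ge\zeta_0,\qquad 1\le Y\le\sigma(\log\zeta)^{-K},\qquad \nu\le\bar p\le Y/2 .
\]
Then
\begin{equation}\label{law}
(\log\zeta)^{-K}\,\frac{\bar p}{Y}\Big(\frac Y\sigma\Big)^{\frac{4-3H}{1-H}}
\le\E\Ael\le
(\log\zeta)^{K}\,\frac{\bar p}{Y}\Big(\frac Y\sigma\Big)^{\frac{4-3H}{1-H}}.
\end{equation}
The same two bounds hold for the expectation of $\Ael+\Apl-\bar p/Y$, the (nonnegative) excess of the real contact area over the Bowden--Tabor value.
\end{theorem}

The symmetry $(h,p)\mapsto(-h,Y-p)$ gives $\E\Ael$ for loads above $Y/2$, and any fixed hardness can be normalized to $1$ by changing $\nu$. So for all fixed $0<\bar p<Y$,
\[
\E\Ael=\zeta^{-(4-3H)}(\log\zeta)^{O(1)},
\]
whereas \eqref{persson} is of size $\exp(-c\zeta^{2-2H})$ or less. The upper restriction on $Y$ is optimal up to the power of the logarithm, since for $Y\ge\sigma(\log\zeta)^2$ there is typically no plastic contact at all (Remark~\ref{rem_noyield}). We do not determine whether the logarithms in \eqref{law} can be removed.

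The exponent has a simple origin. Choose units in which the hardness is $1$ and the roughness has slope $1$ at wavelength $1$, and let $N$ be the highest frequency. A bounded pressure produces only a logarithmically bounded slope. Hence the solid can conform to $h$ only near critical points of $h$, which occupy a fraction $N^{2H-2}$ of the area. A summit has curvature $N^{2-H}$, so it stays elastic only while its indentation is at most of order $N^{H-2}$. The product of these two factors is $N^{3H-4}$.

To prove this we must control the distribution of the penetration of $h$ into the solid, which depends on all of $h$ in a nonlinear way. We do so by adding bumps to the surface and showing that the solid barely follows them. The tools are a comparison principle for two-sided obstacle problems, in the manner of \cite{DMV,CL}, and the $L^1$ contraction of Brezis and Strauss \cite{BS}. The penetration then moves almost linearly with one Gaussian coordinate. Deducing a density bound from such a property is an idea familiar from \cite{FP}; here it is iterated over scales.

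Section~\ref{s_obstacle} contains the deterministic facts on \eqref{model}. In Section~\ref{s_large} we restate Theorem~\ref{main} in natural units and prove the upper bound. The lower bound is proved in Section~\ref{s_spots}. Routine estimates are left to Appendix~\ref{a_est}.

\section{The obstacle problem}\label{s_obstacle}

From now on we work on $\T=\R^2/2\pi R\Z^2$ with $R\ge1$. The hardness is $1$ and the load is $\theta\in(0,1)$. We write $|x|$ for the distance to $0$, $B_r$ for the ball of radius $r$ about $0$, and $P_t=e^{-t\Lambda}$ for the Poisson semigroup. The kernel of $G$ is also denoted by $G$.

\subsection{The free boundary formulation}

\begin{prop}\label{prop_fb}
Let $h\in C(\T)$. Problem \eqref{model} on $\T$, with $Y=1$ and $\bar p=\theta$, has a unique minimizer $p$. There is a constant $z$ such that the continuous functions $u=Gp+z$ and $w=h-u$ satisfy
\begin{equation}\label{fb}
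\Lambda u=p-\theta,\qquad p=1\ \text{ a.e. in }\{w>0\},\qquad p=0\ \text{ a.e. in }\{w<0\}.
\end{equation}
\end{prop}

\begin{proof}
The admissible set is convex and weakly compact in $L^2$, and the functional is strictly convex and weakly continuous on it. The minimizer maximizes $q\mapsto\int q(h-Gp)$ over this set. The bathtub principle \cite[Theorem~1.14]{LL} then provides $z$.
\end{proof}

We call $u$ the displacement and $w$ the penetration, and write $u[h]$, $w[h]$ when the surface has to be specified.

\begin{remark}
The displacement minimizes the dual functional
\[
\frac12\int u\Lambda u+\int\big((1-\theta)(h-u)_++\theta(h-u)_-\big),
\]
in which the two-sided constraint has become an $L^1$ penalty. Functionals of this kind are studied in \cite{ALP}. We shall not need any regularity of the free boundary.
\end{remark}

\subsection{Basic properties}

Given two surfaces $h$ and $\tilde h=h+f$ under the same load, we write $\delta p=\tilde p-p$, and likewise $\delta u$, $\delta w$, $\delta z$. By \eqref{fb}, $\delta p\,\delta w\ge0$ a.e.

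\begin{lemma}\label{lem_comp}
\begin{itemize}
\item[(a)] $\min f\le\delta u\le\max f$. In particular $u$ is unique, and $\norm{\delta w}_\infty\le2\norm f_\infty$.
\item[(b)] If $f$ is smooth, then $\norm{\delta p}_1\le\norm{\Lambda f}_1$.
\item[(c)] If $h$ is smooth and $\theta+\Lambda h\le3/4$, then $w\le0$ and $p\le3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows the proof of the comparison principle in \cite[Section~2]{CL}, where the case of a constant difference also has to be set apart. Let $\varphi=(\delta u-\max f)_+$. Where $\varphi>0$ we have $\delta w<0$, so $\delta p\le0$. Therefore
\[
\int\varphi\Lambda\varphi\le\int\varphi\,\Lambda\delta u=\int\varphi\,\delta p\le0,
\]
and $\varphi$ is constant. Suppose that this constant is positive. Then $\tilde p=p$ and $\tilde w<w$ everywhere. By \eqref{fb} the open set $\{\tilde w<0<w\}$ is empty, so the disjoint closed sets $\{\tilde w\ge0\}$ and $\{w\le0\}$ cover $\T$. One of them is all of $\T$, which forces $p\equiv1$ or $p\equiv0$. This is impossible, so $\varphi=0$. Exchanging the surfaces gives the lower bound.

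For (b), let $S=\operatorname{sign}\delta w$ where $\delta w\ne0$, and $S=\operatorname{sign}\delta p$ elsewhere. Then $S\,\delta p=|\delta p|$, and
\[
\int S\,(\delta w-P_t\delta w)\ge\norm{\delta w}_1-\norm{P_t\delta w}_1\ge0 .
\]
Dividing by $t$ and letting $t\to0$ gives $\int S(\Lambda f-\delta p)\ge0$.

For (c), we have $\Lambda w=\Lambda h+\theta-p\le-1/4$ in $\{w>0\}$, while $\int w_+\Lambda w\ge0$. So $w\le0$. At almost every zero of $w$ we then have $\Lambda w=\lim_{t\to0}(-P_tw)/t\ge0$, that is, $p\le\theta+\Lambda h$.
\end{proof}

The next lemma uses only the bound $0\le p\le1$. It is proved in Appendix~\ref{a_est}.

\begin{lemma}\label{lem_lin}
The following hold with absolute constants.
\begin{itemize}
\item[(a)] $|G(x)|\le C/|x|$. If $0\le q\le1$, then $|G|*q\le C\norm q_1^{1/2}$. If moreover the integral of $q$ over each horizontal line, or over each vertical line, is at most $d$, then $|G|*q\le Cd\log(2+R/d)$.
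\item[(b)] For $0<s\le1$, $\norm{u-P_su}_\infty\le s$ and $\norm{\nabla P_su}_\infty\le C\log(2+R/s)$.
\item[(c)] $u\in H^1(\T)$, and $|\{|\nabla u|>t\}|\le Ce^{-ct}|\T|$ for all $t>0$.
\end{itemize}
\end{lemma}

\section{The large magnification limit}\label{s_large}

\subsection{Natural units}

Let $R=Y^{1/(1-H)}$. In \eqref{model}, replace $h(x)$ by $R^Hh(x/R)$ and $p(x)$ by $p(x/R)/Y$. We obtain the problem of Section~\ref{s_obstacle} with $\theta=\bar p/Y$. The surface has the form \eqref{surface} with frequencies $k\in R^{-1}\Z^2$, amplitudes $s_k\asymp R^{-1}|k|^{-1-H}$, and cutoff
\[
|k|\le N:=\zeta/R=(\sigma/Y)^{1/(1-H)}.
\]
Set $L=\log\zeta$ and $b=N^{H-2}$. Since $R\ge Y$, the hypotheses of Theorem~\ref{main} give
\begin{equation}\label{hyp}
N\ge L^K,\qquad\theta\le1/2,\qquad\theta(1-\theta)R\ge\nu/2 .
\end{equation}
Constants $c,C$ depend only on $H$ and $\nu$, and $\zeta$ is large. We take $K$ so large that the finitely many inequalities of the form $L^C\le N^c$ used below all hold. We write $\negl$ for a quantity that is $O(e^{-cL^2})$. Such a quantity is smaller than any power of $1/\zeta$, whereas $\theta$ and $1/N$ are at least $c/\zeta$.

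\begin{theorem}\label{thm_scaled}
Under \eqref{hyp},
\[
\E\frac{|\{0<p<1\}|}{|\T|}\le L^C\theta N^{3H-4},\qquad
\E\frac{|\{0<p\le1/2\}|}{|\T|}\ge L^{-C}\theta N^{3H-4}.
\]
\end{theorem}

This implies Theorem~\ref{main}, after increasing $K$, because
\[
\Ael+\Apl-\theta=\frac1{|\T|}\int_{\{0<p<1\}}(1-p).
\]

Let $\mathcal P$ be the space of real trigonometric polynomials with frequencies $0<|k|\le N$. Let $\norm\cdot_*$ be the Euclidean norm on $\mathcal P$ for which $h$ is a standard Gaussian vector. For $\lambda\in\{N,N/2,N/4,\dots\}$, let $g_\lambda$ be the part of $g\in\mathcal P$ with frequencies $\lambda/2<|k|\le\lambda$, and put
\[
[g]=\max_\lambda\lambda^H\norm{g_\lambda}_\infty .
\]
If $[h]\le2L$, then Bernstein's inequality, summed over $\lambda$, gives
\begin{equation}\label{bern}
|h(x)-h(y)|\le CL|x-y|^H,\qquad\norm{D^jh}_\infty\le CLN^{j-H}\quad(j=1,2,3).
\end{equation}
Together with Lemma~\ref{lem_lin}(b), this shows that for $N^{-3}\le d\le1$,
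\begin{equation}\label{modulus}
\sup_{|x-y|\le d}|w(x)-w(y)|\le\omega(d):=CL\min\{d^H,N^{1-H}d\}.
\end{equation}

Fix a nonzero smooth radial function $\phi\ge0$ supported in $\{1/2<|k|<1\}$, and set
\[
\beta=\min\{H^2,(1-H)/2\},\qquad r_0=L^{-8/\beta}.
\]
For $1/N\le r\le r_0$ we define the bump
\[
f_r(x)=\sum_{k\in R^{-1}\Z^2}\phi(rk)\cos k\cdot x\Big/\sum_{k\in R^{-1}\Z^2}\phi(rk).
\]
It belongs to $\mathcal P$ and satisfies $f_r(0)=\norm{f_r}_\infty=1$ and $\nabla f_r(0)=0$. The following facts are checked in Appendix~\ref{a_est}.

\begin{lemma}\label{lem_gauss}
\begin{itemize}
\item[(a)] $\norm{\Lambda f_r}_1\le Cr$, $|f_r(x)|\le C(r/|x|)^3$, and $\norm{f_r}_*+[f_r]\le Cr^{-H}$.
\item[(b)] $\PP([h]>L)=\negl$.
\item[(c)] If $\norm f_*\le1/L$ and $0\le F\le1$, then $\E F(h+f)\le3\,\E F(h)+\negl$.
\item[(d)] If $g$ is a sum of bands $h_\lambda$ that includes $h_N$, then the covariance of $(N^{H-1}\nabla g(0),N^{H-2}D^2g(0))\in\R^5$ lies between $cI$ and $CI$.
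\item[(e)] Let $|e|=1$ and $|y|\le K_0/N$. Given all coefficients of $h$ except the cosine coefficients of $h_N$, the variable $e\cdot\nabla h(y)$ is Gaussian with standard deviation at least $c|y|/b$. Here $c$ also depends on $K_0$.
\end{itemize}
\end{lemma}

\begin{remark}\label{rem_noyield}
In the original variables, (b) with $R=1$ gives $\norm{\Lambda h}_\infty\le CL\sigma$ with probability $1-\negl$. By Lemma~\ref{lem_comp}(c), we then have $\Apl=0$ whenever $Y\ge\sigma L^2$ and $\bar p\le Y/2$.
\end{remark}

\subsection{Response to a bump}

Since the load is prescribed, a local change of the surface also changes the constant $z$. We first show that this effect is small, because shifting $z$ would move the whole boundary of the contact set.

\begin{lemma}\label{lem_z}
Let $[h]\le L$, $1/N\le r\le r_0$, $N^{-2}\le\tau\le1$ and $|t|\le\tau$. Then for $\tilde h=h+tf_r$,
\[
\norm{\delta p}_1\le C\tau r,\qquad|\delta z|\le CL\min\{(\tau r)^H,N^{1-H}\tau r\}.
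\]
\end{lemma}

\begin{proof}
The first bound follows from Lemmas~\ref{lem_comp}(b) and \ref{lem_gauss}(a). We bound $\delta z$ from above. The argument uses only the last condition in \eqref{hyp}, so the lower bound follows by passing to $(-h,1-p,1-\theta)$.

Let $d=C_0\tau r$, with $C_0\ge1$ so large that $\norm{\delta p}_1\le\nu d/4$. Let $\eta=3\omega(d)$ and $B=B_{\nu/8}$. We claim that there is a function $q$, vanishing on $B\cup\{w\ge\eta\}$, such that
\begin{equation}\label{q}
0\le q\le p,\qquad\int q\ge\nu d/2,\qquad|G|*q\le CLd .
\end{equation}
Note that $\theta|\T|/4\ge\nu\ge|B|$. If the integral of $p$ over $\{w<\eta\}\setminus B$ is at least $\theta|\T|/4$, we let $q$ be the multiple of the restriction of $p$ to this set which has integral $\nu d$. Then $q\le dp$, and Lemma~\ref{lem_lin}(a) applied to $q/d$ gives \eqref{q}.

Otherwise $|\{w\ge\eta\}|\ge\theta|\T|/2$, and in any case $|\{w\le0\}|\ge(1-\theta)|\T|$. So two independent uniform points $x,y$ satisfy $w(x)\ge\eta$ and $w(y)\le0$ with probability at least $\theta(1-\theta)/2$. The horizontal line through $x$ meets the vertical line through $y$. On one of these lines, therefore, $w$ takes both values $\eta$ and $\eta/2$, or both values $\eta/2$ and $0$. By \eqref{modulus}, such a line meets $U=\{0<w<\eta\}$ in a set of length at least $d$. Hence a fraction at least $\theta(1-\theta)/4$ of the horizontal lines, or of the vertical lines, has this property. Their transversal measure is at least $\pi\nu/4$, and at least $\nu/2$ after we discard those meeting $B$. On each remaining line $\ell$ put $q=d\,\mathbf 1_U/|U\cap\ell|$, and put $q=0$ elsewhere. As $p=1$ in $U$, Lemma~\ref{lem_lin}(a) again gives \eqref{q}.

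Now let $S=\{q>0,\ \tilde w\ge0\}$. Where $\tilde w<0$ we have $\tilde p=0$, so $q\le|\delta p|$. Thus $\int_Sq\ge\nu d/4$. On $S$ we have $\delta w\ge-\eta$ and $|tf_r|\le C\tau r$, so
\[
\delta z=tf_r-\delta w-G\delta p\le C\tau r+\eta+|G\delta p| .
\]
We average this over $S$ with weight $q$. Since $\int q|G\delta p|\le CLd\norm{\delta p}_1$, we get $\delta z\le\eta+CL\tau r$, as required.
\end{proof}

Set $\eta(r)=r^H/L^2$ and $\alpha=\beta/(2H)$. Take $\tau=r^H$ in Lemma~\ref{lem_z} and use $|G\delta p|\le C\norm{\delta p}_1^{1/2}$. This gives
\[
\norm{\delta u}_\infty\le Cr^{(1+H)/2}+CLr^{H+H^2}\le CLr^{H+\beta}.
\]
Because $r^{\beta/2}\le L^{-4}$, we conclude that for $[h]\le L$, $1/N\le r\le r_0$ and $|t|\le r^H$,
\begin{equation}\label{shift}
\big|w[h+tf_r](0)-w[h](0)-t\big|\le\eta(r^{1+\alpha})\le L^{-4}\eta(r).
\end{equation}

\subsection{The distribution of the penetration}

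\begin{prop}\label{prop_density}
For $1/N\le r\le r_0$, we have $\PP(|w(0)|\le\eta(r))\le L^C\theta\,\eta(r)$.
\end{prop}

\begin{proof}
Write $\Pi(r)$ for this probability. If $|t|\le2\eta(r)$, then $\norm{tf_r}_*\le1/L$, so Lemma~\ref{lem_gauss}(c) applies to the shift by $tf_r$.

First take $t=2\eta(r)$. If $[h]\le L$ and $|w(0)|\le\eta(r)$, then $w[h+tf_r](0)>0$ by \eqref{shift}. By stationarity and \eqref{fb}, $\PP(w(0)>0)\le\theta$. Hence
\begin{equation}\label{start}
\Pi(r)\le3\theta+\negl .
\end{equation}

Next let $0\le t\le\eta(r)/2$ and $r'=r^{1+\alpha}$. In the same way, \eqref{shift} gives
\[
\Pi(r')\le3\,\PP\big(|w(0)-t|\le2\eta(r')\big)+\negl .
\]
For a given surface, the event on the right holds on a set of $t$ of measure at most $4\eta(r')$, and this set is empty unless $|w(0)|\le\eta(r)$. Integrating in $t$, we find
\begin{equation}\label{step}
\frac{\Pi(r')}{\eta(r')}\le24\,\frac{\Pi(r)}{\eta(r)}+\negl .
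\end{equation}

Given $r$, let $r_j=r^{(1+\alpha)^{-(j-1)}}$ for $j\ge1$, and let $n$ be the last index with $r_n\le r_0$. Then $n\le C\log L$, and $r_n\ge r_0^{1+\alpha}$, so $\eta(r_n)\ge L^{-C}$. Apply \eqref{start} at $r_n$ and \eqref{step} at $r_n,\dots,r_2$. The total loss is $24^n/\eta(r_n)\le L^C$.
\end{proof}

\subsection{Proof of the upper bound}

Let $f=f_{1/N}$, whose frequencies all lie in the top band. The next lemma limits the range of $t$ over which the origin can stay in elastic contact when $tf$ is added to the surface.

\begin{lemma}\label{lem_dwell}
There is $K_0=K_0(H,\nu)$ with the following property. Let $[h]\le L$ and $|t|\le2LN^{-H}$, and assume that $w[h](0)=w[h+tf](0)=0$. Then
\[
|t|\le b+C\int_{B_{K_0/N}}\mathbf 1_{\{|\nabla h|\le L^3\}}\frac{dy}{|y|}.
\]
\end{lemma}

\begin{proof}
We may assume that $|t|\ge b$. The hypothesis gives
\[
t=\delta u(0)=\delta z+G\delta p(0).
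\]
By Lemma~\ref{lem_z} with $\tau=|t|$, we have $|\delta z|\le CLN^{-H}|t|\le|t|/4$ and $\norm{\delta p}_1\le C|t|/N$. So if $K_0$ is large, the part of $\delta p$ outside $D=B_{K_0/N}$ contributes at most $|t|/4$ to $G\delta p(0)$. By Lemma~\ref{lem_comp}(a) and \eqref{fb}, $\delta p$ vanishes a.e. outside $\{|w|\le2|t|\}$. It therefore suffices to show that each of the sets
\[
S_i=D\cap\{|w|\le2|t|\}\cap\{|\partial_ih|\ge L^3/2\},\qquad i=1,2,
\]
satisfies $|G|*\mathbf 1_{S_i}\le C|t|/L$.

Let $Q$ be the Taylor polynomial of $h$ at $0$ of degree $n=\lceil L\rceil$. By \eqref{bern} and Bernstein's inequality,
\[
\norm{h-Q}_{C^1(D)}\le CLN(CK_0)^n/n!\le b .
\]
Let $u_b=P_bu$, so that $|u-u_b|\le b$ and $|\nabla u_b|\le CL$. On $S_1$ we have $|Q-u_b|\le4|t|$ and $|\partial_1Q|\ge L^3/4$. On a horizontal segment in $D$, the last inequality defines at most $CL$ intervals. On each of them $Q-u_b$ is monotone, with slope at least $L^3/8$ in absolute value. So $S_1$ meets each horizontal line in a set of length at most $C|t|/L^2$, and Lemma~\ref{lem_lin}(a) gives the claim. For $S_2$ we use vertical lines.
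\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_scaled}]
Almost everywhere in $\{0<p<1\}$ we have $w=0$, hence $\nabla w=0$ and $\nabla h=\nabla u$. By Lemma~\ref{lem_lin}(c), Lemma~\ref{lem_gauss}(b) and stationarity, it suffices to bound the probability of
\[
\mathcal E=\{w(0)=0,\ |\nabla h(0)|\le L^2,\ [h]\le L\}.
\]
Let $h'=h-h_N$. By Lemma~\ref{lem_comp}(a), $\mathcal E$ is contained in
\[
\mathcal A=\{|w[h'](0)|\le2LN^{-H}\},
\]
which depends only on $h'$. The same lemma and Proposition~\ref{prop_density} give
\begin{equation}\label{PA}
\PP(\mathcal A)\le\PP(|w(0)|\le4LN^{-H})+\negl\le L^C\theta N^{-H}.
\end{equation}

Choose measurably a unit vector $e(y)$ orthogonal to $\nabla f(y)$, and set
\[
V=\int_{B_{K_0/N}}\mathbf 1_{\{|e(y)\cdot\nabla h(y)|\le L^3\}}\frac{dy}{|y|}.
\]
Write $h=g+tf$ with $g$ orthogonal to $f$ for $\norm\cdot_*$. Then $t$ is independent of $g$ and has density at most $\norm f_*\le CN^H$. The quantities $h'$, $\nabla h(0)$ and $V$ depend only on $g$. For fixed $g$, two values of $t$ for which $\mathcal E$ holds differ by at most $2LN^{-H}$, because $[h]\le L$ for both. By Lemma~\ref{lem_dwell} they differ by at most $b+CV$. Therefore
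\[
\PP(\mathcal E)\le CN^H\,\E\big[\mathbf 1_{\mathcal A}\,\mathbf 1_{\{|\nabla h(0)|\le L^2\}}\,(b+V)\big].
\]
The two indicators do not involve the cosine coefficients of $h_N$. By Lemma~\ref{lem_gauss}(e), the expectation of $V$ over these coefficients is at most
\[
C\int_0^{K_0/N}\min\{1,L^3b/s\}\,ds\le CL^4b .
\]
By Lemma~\ref{lem_gauss}(d), $\PP(|\nabla h(0)|\le L^2\mid h')\le CL^4N^{2H-2}$. With \eqref{PA} we obtain
\[
\PP(\mathcal E)\le L^C\theta\,bN^{2H-2}=L^C\theta N^{3H-4}.\qedhere
\]
\end{proof}

\section{Elastic spots on the summits}\label{s_spots}

For the lower bound we find summits of $h$ close to the boundary of the contact set. We then push them through the solid by means of a bump, and show that they must pass through an elastic stage. Throughout this section,
\[
T=\eta(r_0)\ge L^{-C},\qquad\rho=L^2b .
\]

\subsection{Summits near the boundary of the contact set}

\begin{lemma}\label{lem_near}
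If $[h]\le L$, then $|\{|w|\le T/8\}|\ge L^{-C}\theta|\T|$.
\end{lemma}

\begin{proof}
Let $g$ be the sum of the bands $h_\lambda$ with $\lambda\le L^{-2/(1-H)}$; it may be zero. Then $\norm{\Lambda g}_\infty\le C/L\le1/4$, and $\norm{h-g}_\infty\le M:=L^C$. By Lemma~\ref{lem_comp}(c) we have $u[g]\ge g$. So by Lemma~\ref{lem_comp}(a), the function $\psi=g-u[h]$ satisfies $\psi\le M$.

Suppose that $w>0$ in the ball of radius $128M$ about some point $x$. Then $\psi(x)\ge-M$. Moreover $\Lambda\psi=\Lambda g+\theta-p$ is at most $-1/4$ in the ball and at most $3/4$ elsewhere. The Poisson kernel $P_t$ has mass at most $t/(128M)$ outside this ball, so
\[
-2M\le\psi(x)-P_{16M}\psi(x)=\int_0^{16M}P_t\Lambda\psi(x)\,dt\le-4M+M,
\]
a contradiction.

Thus every point of $\{w\ge0\}$ lies within $128M$ of a zero of $w$, and $|\{w\ge0\}|\ge\theta|\T|$. Choose $d=L^{-C}$ with $\omega(d)\le T/8$. A maximal $2d$-separated set of zeros has at least $c\theta|\T|/M^2$ points. The balls of radius $d$ about them are disjoint and lie in $\{|w|\le T/8\}$.
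\end{proof}

\begin{prop}\label{prop_summit}
The event
\[
\mathcal S=\Big\{[h]\le L,\ \ |w(0)|\le\frac T2,\ \ |\nabla h(0)|\le1,\ \ -\frac3bI\le D^2h(0)\le-\frac2bI\Big\}
\]
has probability at least $L^{-C}\theta N^{2H-2}$.
\end{prop}

\begin{proof}
Let $g$ be the sum of the bands $h_\lambda$ with $\lambda\le\sqrt N$. If $[h]\le L$, then
\[
|w[h]-w[g]|\le CLN^{-H/2}\le T/8 .
\]
By Lemma~\ref{lem_near} and stationarity, the event $\mathcal B=\{[g]\le L,\ |w[g](0)|\le T/4\}$ therefore has probability at least $L^{-C}\theta$. On $\mathcal B$ we have $|\nabla g(0)|\le N^{1-H}$ and $|D^2g(0)|\le N^{2-H}$. Apply Lemma~\ref{lem_gauss}(d) to $h-g$, which is independent of $g$. Given $g\in\mathcal B$, the two conditions on the derivatives of $h$ in $\mathcal S$ hold with probability at least $cN^{2H-2}$. The other two then hold as well, outside the negligible event $[h]>L$.
\end{proof}

\subsection{Proof of the lower bound}

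A summit that carries little load cannot yield.

\begin{lemma}\label{lem_hertz}
There is $c_0\in(0,1)$ with the following property. Let $h$ be smooth, with $|\nabla h(0)|\le1$ and $-4I/b\le D^2h\le-I/b$ in $B_{4\rho}$. If $\int_{B_{2\rho}}p\le c_0b^2$, then $p\le1/2$ a.e. in $B_\rho$ and $p=0$ a.e. in $B_{4\rho}\setminus B_\rho$.
\end{lemma}

\begin{proof}
We view all functions as periodic on $\R^2$. By Lemma~\ref{lem_lin}(b),
\begin{equation}\label{lip}
|u(x+y)-u(x)|\le CL|y|\qquad\text{for }|y|\ge b .
\end{equation}
For $\rho\le|y|\le4\rho$ this gives $w(y)-w(0)\le CL|y|-|y|^2/(2b)<0$. So every maximum point $x$ of $w$ on $\overline B_{4\rho}$ lies in $B_\rho$. Fix such a point, and let
\[
A_s=\frac1s\int_0^sP_tp(x)\,dt=\theta+\int_{\R^2}\big(u(x)-u(x+y)\big)k_s(y)\,dy,
\]
where $k_s(y)=(2\pi)^{-1}(|y|^2+s^2)^{-3/2}$.

For $0<s'<s$, the kernel $k_{s'}-k_s$ is even, nonnegative, and at most $C\min\{|y|^{-3},s^2|y|^{-5}\}$. For $|y|\le\rho$, maximality gives $u(x)-u(x+y)\le h(x)-h(x+y)$, and the even part of the right side is at most $2|y|^2/b$. For $|y|>\rho$ we use \eqref{lip}. Hence
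\[
A_{s'}\le A_s+Cs/b+CLs^2/\rho^2 .
\]
On the other hand, $A_s$ is an average of $p$ against a probability density which is at most $1/(s|y|)$ and has mass at most $s/\rho$ outside $B_\rho$. So
\[
A_s\le C\sqrt{c_0}\,b/s+s/\rho .
\]
Take $s=\varepsilon b$, with first $\varepsilon$ and then $c_0$ small. We obtain $\limsup_{s'\to0}A_{s'}\le1/2$.

If $w(x)>0$, then $p=1$ near $x$ and the limit is $1$. So $w\le0$ in $B_{4\rho}$. Almost every point of $B_{4\rho}$ at which $p>0$ is therefore a maximum point of $w$, and a Lebesgue point of $p$. It lies in $B_\rho$, and there $p=\lim A_{s'}\le1/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_scaled}]
Let $h\in\mathcal S$. For $|t|\le T$, let $p_t$ and $w_t$ correspond to the surface $h+tf_{r_0}$. We have $[h+tf_{r_0}]\le2L$ and $\norm{tD^2f_{r_0}}_\infty\le L^C$. By \eqref{bern}, the Hessian of this surface varies over $B_{4\rho}$ by at most $CL^3N^{H-1}/b$. So the surface satisfies the hypotheses on $\nabla h$ and $D^2h$ in Lemma~\ref{lem_hertz}. By \eqref{shift} and \eqref{modulus}, $w_{-T}<0$ and $w_T>0$ in $B_{4\rho}$.

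Let $0\le\chi\le1$ be a standard cutoff, equal to $1$ in $B_{2\rho}$ and supported in $B_{3\rho}$, and let $\Phi(t)=\int\chi p_t$. Then $\Phi(-T)=0$ and $\Phi(T)\ge\rho^2$. Writing $\int\chi\,\delta p=\int\delta u\,\Lambda\chi$ and using Lemma~\ref{lem_comp}(a), we get
\[
|\Phi(t)-\Phi(t')|\le\norm{\Lambda\chi}_1|t-t'|\le C\rho\,|t-t'| .
\]
Thus $c_0b^2/2\le\Phi(t)\le c_0b^2$ on a set of $t$ of measure at least $cb^2/\rho$. For these $t$, Lemma~\ref{lem_hertz} gives
\[
|\{0<p_t\le1/2\}\cap B_\rho|\ge\int_{B_\rho}p_t=\Phi(t)\ge c_0b^2/2 .
\]

Let $F(h)=|\{0<p\le1/2\}\cap B_\rho|/|B_\rho|$. We have shown that
\[
\int_{-T}^TF(h+tf_{r_0})\,dt\ge cb^4/\rho^3=cL^{-6}b\qquad\text{for }h\in\mathcal S .
\]
Take expectations, and use Lemma~\ref{lem_gauss}(c), Proposition~\ref{prop_summit} and $T\le1$. This yields
\[
\E F(h)\ge cL^{-6}b\,\PP(\mathcal S)-\negl\ge L^{-C}\theta N^{3H-4}.
\]
By stationarity, $\E F(h)=\E|\{0<p\le1/2\}|/|\T|$.
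\end{proof}

\appendix
\section{Proof of Lemmas~\ref{lem_lin} and \ref{lem_gauss}}\label{a_est}

\begin{proof}[Proof of Lemma~\ref{lem_lin}]
(a) On $\T_1$, the kernel $G$ differs from $1/(2\pi|x|)$ by a bounded function, and the bound for general $R$ follows by scaling. The second bound follows by splitting the convolution at $|y|=\norm q_1^{1/2}$. For the third, the line at distance $y_2$ contributes at most $C\log(1+d/|y_2|)$, and we integrate over $|y_2|\le\pi R$.

(b) We have $u-P_su=\int_0^sP_t(p-\theta)\,dt$, which gives the first bound. Also
\[
\nabla P_su=\int_s^R\nabla P_t(p-\theta)\,dt+\nabla P_Ru .
\]
The integrand is at most $C/t$, and the Fourier series of the last term shows that it is bounded by an absolute constant.

(c) The components of $\nabla u$ are the Riesz transforms of $p$. Their norm on $L^m(\T)$ is at most $Cm$ for $m\ge2$; see \cite[Chapter~II]{St}, and \cite[Chapter~VII]{SW} for the passage to the torus. Apply Chebyshev's inequality with $m$ a small multiple of $t$.
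\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_gauss}]
(a) The denominator of $f_r$ is comparable to $(R/r)^2$. By Poisson summation, $f_r$ is a bounded multiple of the periodization of $\check\phi(x/r)$. Both $\check\phi$ and $\Lambda\check\phi$ are Schwartz functions, which gives the first two bounds. The coefficients of $f_r$ are nonnegative and sum to $1$, so $[f_r]\le Cr^{-H}$. There are $O((R/r)^2)$ of them, each of size $O((r/R)^2)$, and $s_k\asymp R^{-1}r^{1+H}$ on their support. Hence $\norm{f_r}_*^2\le Cr^{-2H}$.

(b) The variance of $h_\lambda(x)$ is at most $C\lambda^{-2H}$, and there are $O(L)$ nonzero bands. By Bernstein's inequality, $\norm{h_\lambda}_\infty$ is at most twice the maximum of $|h_\lambda|$ over a grid of $C\zeta^2$ points. A union bound concludes.

(c) The law of $h+f$ has density $\exp(\langle f,h\rangle_*-\norm f_*^2/2)$ with respect to that of $h$. This is less than $3$ where $\langle f,h\rangle_*\le1$. Moreover $\PP(\langle f,h+f\rangle_*>1)=\negl$.

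(d) The upper bound follows by summing over bands. For the lower bound it suffices to consider $h_N$. Its gradient at $0$ involves only sine coefficients and its Hessian only cosine coefficients, so they are independent. Up to constants, the variance of a linear functional of either is a Riemann sum of mesh $1/\zeta$ for $\int_{1/2<|k|\le1}\pi(k)^2\,dk$, where $\pi$ is the corresponding linear or quadratic form. This integral is a positive definite function of $\pi$.

(e) The variance is $\sum_{N/2<|k|\le N}s_k^2(e\cdot k)^2\sin^2(k\cdot y)$. Up to constants, it is $|y|^2/b^2$ times a Riemann sum of mesh $1/\zeta$ for
\[
\int_{1/2<|k|\le1}(e\cdot k)^2\,\frac{\sin^2(k\cdot Ny)}{|Ny|^2}\,dk .
\]
For $|e|=1$ and $0<|Ny|\le K_0$, the integrands are uniformly Lipschitz, and the integrals are bounded below by compactness.
\end{proof}

\end{document}
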